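# Short proofs of the Guenancia–Wu theorems on Kähler–Einstein metrics of log canonical pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guenancia and Wu determined, up to a bounded term, the Kähler–Einstein potential of a log smooth pair with coefficients in $(-\infty,1]$. We prove their theorem directly from the equation, without approximation or Green's functions. The upper bound is the Ahlfors lemma followed by the maximum principle on a polydisc. The lower bound comes from one explicit subsolution. We also give a short proof of their second theorem, on cone and cusp singularities of singular pairs, which needs no curvature estimate for cone or cusp metrics.

## 1. Introduction

We write $dd^c=\sqrt{-1}\,\partial\bar\partial$ and absorb the factor $2\pi$ into Chern classes and currents of integration. We prove both main results of [GW].

**Theorem A.** *Let $X$ be a compact Kähler manifold and $D=\sum a_iD_i$ a divisor with simple normal crossing (snc) support and coefficients $a_i\in(-\infty,1]$, such that $K_X+D$ is ample. Let $\theta\in c_1(K_X+D)$ be a Kähler form, and let $\omega=\theta+dd^c\varphi$ be the Kähler–Einstein metric of $(X,D)$, so that $\operatorname{Ric}\omega=-\omega+[D]$. Then*
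$$\varphi=-\sum_{a_i=1}\log\log^2\frac1{|s_i|^2}+O(1).$$
*Here $s_i$ is a section defining $D_i$, measured in a smooth Hermitian metric with $|s_i|<1$.*

**Theorem B.** *Let $(Y,D_Y)$ be a projective log canonical pair, with $D_Y$ effective and $K_Y+D_Y$ ample. Let $p$ lie in the snc locus of the pair, and write $D_Y=\sum_{j=1}^n a_j\{z_j=0\}$, with $0\le a_j\le1$, in coordinates centred at $p$. Near $p$, the Kähler–Einstein metric of $(Y,D_Y)$ is quasi-isometric to*
$$\omega_{\rm mod}=\sum_{a_j<1}\frac{\sqrt{-1}\,dz_j\wedge d\bar z_j}{|z_j|^{2a_j}}+\sum_{a_j=1}\frac{\sqrt{-1}\,dz_j\wedge d\bar z_j}{|z_j|^2\log^2|z_j|^2}.$$

### Previous work

The metrics were constructed by Berman and Guenancia [BG]. Before [GW], Theorem A was known for reduced $D$ [Kob, TY], for effective $D$ [G, GP], and when the components with $a_i<1$ do not meet those with $a_i=1$ [W].

To my knowledge, the proofs in [GW] are still the simplest available at full strength. They approximate $\omega$ by complete metrics of Poincaré type, using [Kob, TY] and a convergence theorem from [BG]. They estimate the approximations with regularized cone metrics and Yau's maximum principle. The resulting upper bound blows up along the components with $a_i<0$. It is repaired either by Green's functions in quasi-coordinates or by constructing a global Green's function for $\Delta-1$. Theorem B also uses the Laplacian estimate of Guenancia and Păun [GP], which rests on an analysis of the curvature tensor of the regularized cone metrics.

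Later papers [DGG, DV, Ta] obtain log-log lower bounds in more degenerate settings, from subsolutions built with Kołodziej's theorem. These bounds do not give the sharp coefficient in Theorem A. The upper bounds in [Ta] assume that all exceptional divisors have discrepancy $-1$. For pure cone singularities in a Kähler class, Datar and Song [DS] give a short reduction to the case of a smooth divisor. There they use the existence theory and the curvature bound of [JMR].

### What is new

The statements are those of [GW]. The proofs are new in three respects.

1. **The upper bound is local and elementary.** We use the Ahlfors lemma only away from the components with $a_i<1$. Plurisubharmonicity then carries the bound across those components, whatever the signs of their coefficients.
2. **The lower bound needs no auxiliary equation.** Adding the bounded terms $1/\log|s_i|^{-2}$ to the Carlson–Griffiths potential [CG] gives a subsolution.
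3. **Theorem B needs no singular reference metric.** We apply a localized Schwarz lemma to each coordinate function $z_j$. The singular Ricci term then cancels exactly against the weight $(|z_j|^2+\varepsilon)^{-a_j}$.

Theorem A is proved in Sections 2 and 3, and Theorem B in Section 4. We quote no result of [GW], [GP], [Kob] or [TY], and we do not use the convergence theorem of [BG].

## 2. The equation and the comparison principle

Let $X$ be a compact Kähler manifold of dimension $n$. Let $\bigcup D_i$ be an snc divisor and $D=\sum a_iD_i$ with $a_i\le1$; zero coefficients are allowed. Let $\theta\in c_1(K_X+D)$ be smooth and semipositive. Put
$$\Omega=X\setminus\bigcup D_i,\qquad L_i=-\log|s_i|^2,\qquad \ell=-2\sum_{a_i=1}\log L_i .$$
We assume that $K_X+D$ is big and that its ample locus contains $\Omega$. This is automatic in Theorem A, which asserts that $\varphi=\ell+O(1)$.

The Kähler–Einstein metric is the current $\omega=\theta+dd^c\varphi$ given by [BG, Theorem C]. We use only its defining properties: $\varphi$ is $\theta$-plurisubharmonic ($\theta$-psh) on $X$, it is smooth on $\Omega$, and
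$$\omega^n=e^\varphi\mu\ \text{ on }\Omega,\qquad \mu=\prod_i|s_i|^{-2a_i}\,dV,\qquad \int_\Omega\omega^n=\int_X\theta^n. \tag{1}$$
Here $dV$ is a smooth positive volume form. Changing the Hermitian metrics changes $\ell$ by a bounded function; we then adjust $dV$ to keep $\mu$ fixed. The letters $c,C$ denote positive constants that may change from line to line.

We need the standard comparison principle (compare [BEGZ, Corollary 2.3]), which has a short proof in our situation. Write $\alpha_u=\alpha+dd^cu$.

**Lemma 1.** *Let $\alpha$ be a smooth closed semipositive $(1,1)$-form. Let $u,v$ be $\alpha$-psh on $X$ and smooth on $\Omega$, with $\int_\Omega\alpha_u^n=\int_X\alpha^n$. Then, with all sets taken inside $\Omega$,*
$$\int_{\{u<v\}}\alpha_v^n\le\int_{\{u<v\}}\alpha_u^n .$$
*In particular, if $e^{-v}\alpha_v^n\ge e^{-u}\alpha_u^n>0$ on $\Omega$, then $u\ge v$.*

*Proof.* By Bedford–Taylor [BT] and Stokes' theorem, a bounded $\alpha$-psh function has a positive, locally defined Monge–Ampère measure of total mass $\int_X\alpha^n$. Apply this to $\max(u,v-t,-k)$ and let $k\to\infty$. We get
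$$\int_{\{u>v-t\}}\alpha_u^n+\int_{\{u<v-t\}}\alpha_v^n\le\int_X\alpha^n=\int_\Omega\alpha_u^n .$$
For $t>0$ it follows that $\int_{\{u<v-t\}}\alpha_v^n\le\int_{\{u<v\}}\alpha_u^n$. Now let $t\to0$.

Under the last hypothesis, $\alpha_v^n>\alpha_u^n$ on the open set $\{u<v\}$, so this set is empty. ∎

## 3. Proof of Theorem A

### The upper bound

Let $\mathbb D$ be the unit disc and $\mathbb D^*=\mathbb D\setminus\{0\}$.

**Lemma 2.** *Let $a_1,\dots,a_n\le1$. Let $u$ be psh and bounded above on $\mathbb D^n$. Suppose that on $(\mathbb D^*)^n$ it is smooth and satisfies $\det(u_{j\bar k})\ge e^u\prod_j|z_j|^{-2a_j}$. Then*
$$u(z)\le C-\sum_{a_j=1}\log\log^2|z_j|\qquad\text{for }0<|z_1|,\dots,|z_n|\le\tfrac12,$$
*where $C$ depends only on $a_1,\dots,a_n$.*

*Proof.* We start with Ahlfors' argument [Ah]. Fix $z\in(\mathbb D^*)^n$ and put $R_j=-\log|z_j|$. On the polydisc $\{|w_j|<R_j\}$ define
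$$U(w)=u(z_1e^{w_1},\dots,z_ne^{w_n})+\sum_j(1-a_j)\log|z_je^{w_j}|^2,\qquad P(w)=\sum_j\log\frac{2R_j^2}{(R_j^2-|w_j|^2)^2}.$$
The function $U$ is smooth, psh and bounded above, and $\det(U_{j\bar k})\ge e^U$. The function $P$ tends to $+\infty$ at the boundary, and $\det(P_{j\bar k})=e^P$.

Thus $U-P$ has an interior maximum. At that point $0\le(U_{j\bar k})\le(P_{j\bar k})$, so $e^U\le e^P$ there. Hence $U\le P$ everywhere. At $w=0$ this reads
$$u(z)\le n\log2-\sum_j\Big(\log\log^2|z_j|+(1-a_j)\log|z_j|^2\Big). \tag{2}$$

Now fix the coordinates $z_j$ with $a_j=1$. In the remaining coordinates, $u$ is psh on the *unpunctured* polydisc. Apply the maximum principle in each of these variables: the values of $u$ for $|z_j|\le\frac12$ are bounded by its maximum on the torus $|z_j|=\frac12$. On that torus, the terms of (2) with $a_j<1$ are constants. ∎

Every point of $X$ is the centre of a chart, defined near $\overline{\mathbb D}{}^n$, in which each $D_i$ is either absent or a coordinate hyperplane. Give the other coordinate hyperplanes the coefficient $0$, and write $\theta=dd^ch$ in the chart. By (1), the function $u=h+\varphi-C$ satisfies the hypotheses of Lemma 2 for large $C$. Finitely many of the polydiscs of radius $\frac12$ cover $X$, so
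$$\varphi\le\ell+C. \tag{3}$$
This holds in the whole setting of Section 2, since we did not use that $\theta$ is Kähler.

### The lower bound

Put
$$\psi=\ell+\sum_{a_i<1}\frac1{L_i},\qquad \mu^+=\prod_{a_i>0}|s_i|^{-2a_i}\,dV\ \ge\ \mu .$$

**Lemma 3.** *Let $\omega_0$ be a Kähler form on $X$. After multiplying the Hermitian metrics by small constants, we have $L_i\ge2$, the function $\psi$ is $\omega_0$-psh, and on $\Omega$*
$$\omega_0+dd^c\ell\ge\tfrac12\omega_0,\qquad(\omega_0+dd^c\psi)^n\ge c\,e^\psi\mu^+ .$$

*Proof.* Write $\psi=\sum f_i(L_i)$, where $f_i(t)=-2\log t$ if $a_i=1$ and $f_i(t)=1/t$ otherwise. On $\Omega$,
$$dd^cf_i(L_i)=f_i'(L_i)\,\Theta_i+f_i''(L_i)\,\sqrt{-1}\,\partial L_i\wedge\bar\partial L_i .$$
The curvature form $\Theta_i$ is smooth on $X$ and unchanged by the scaling. Also $f_i''>0$, and $f_i'(t)\to0$ as $t\to\infty$. So once all the $L_i$ are large, we have $\omega_0+dd^c\ell\ge\frac12\omega_0$ and
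$$\omega_0+dd^c\psi\ge\tfrac12\omega_0+\sum_if_i''(L_i)\,\sqrt{-1}\,\partial L_i\wedge\bar\partial L_i .$$
Since $\psi$ is bounded above, it extends to an $\omega_0$-psh function on $X$.

In a chart where $D_i=\{z_i=0\}$, we have $dz_i/z_i=-\partial L_i+O(1)$, and $f_i''(L_i)$ is bounded. Summing over the components that meet the chart, we obtain
$$\omega_0+dd^c\psi\ge c\Big(\omega_0+\sum_i\frac{f_i''(L_i)}{|z_i|^2}\sqrt{-1}\,dz_i\wedge d\bar z_i\Big).$$
Taking determinants gives
$$(\omega_0+dd^c\psi)^n\ge c\prod_{a_i=1}\frac1{|s_i|^2L_i^2}\prod_{a_i<1}\frac1{|s_i|^2L_i^3}\,dV\ge c\,e^\ell\mu^+ .$$
The last step holds because $|s_i|^{b}L_i^3$ is bounded for every $b>0$. Finally, $\psi-\ell$ is bounded. ∎

To prove Theorem A, take $\omega_0=\theta$. By (1) and Lemma 3, Lemma 1 applies to $u=\varphi$ and $v=\psi+\log c$. It gives
$$\varphi\ge\psi+\log c\ge\ell-C .$$
Together with (3), this proves Theorem A. ∎

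## 4. Proof of Theorem B

### Two classical tools

**The Aubin–Yau theorem** [Au, Y]. Given a Kähler form $\alpha$ and a smooth positive volume form $\nu$ on a compact manifold, there is a smooth function $u$ with $\alpha_u>0$ and $\alpha_u^n=e^u\nu$.

**The Chern–Lu inequality** [Lu]. Let $f$ be a holomorphic map from a Kähler manifold $(M,\kappa)$ to a Kähler manifold $(M',\kappa')$ with bisectional curvature bounded above. Put $\beta=f^*\kappa'$, $\tau=\operatorname{tr}_\kappa\beta$ and $\Delta=\operatorname{tr}_\kappa dd^c$. Where $\tau>0$,
$$\Delta\log\tau\ge\frac{\langle\operatorname{Ric}\kappa,\beta\rangle}{\tau}-K\tau . \tag{4}$$
The constant $K$ depends only on the curvature bound, and $K=0$ if $\kappa'$ is flat.

Here $\langle\gamma,\beta\rangle$ is the trace of the product of the two Hermitian matrices in a $\kappa$-unitary frame. In particular:

- $\langle\kappa,\beta\rangle/\tau=1$;
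- $0\le\langle\gamma,\beta\rangle/\tau\le\operatorname{tr}_\kappa\gamma$ if $\gamma\ge0$;
- $\langle\gamma,\beta\rangle/\tau=\operatorname{tr}_\kappa\gamma$ if $\beta$ has rank one and $\gamma$ is a multiple of $\beta$.

### Set-up

Take a log resolution $\pi:X\to Y$ obtained by blow-ups over the complement of the snc locus ([Sz]; see also [Kol, Theorem 10.45]). Write $K_X+D=\pi^*(K_Y+D_Y)$, where the $D_i$ are all the exceptional divisors and the strict transforms of the components of $D_Y$. Then $a_i\le1$. Let $\theta\ge0$ be the pull-back of a Kähler form in $c_1(K_Y+D_Y)$.

There is an effective exceptional $\mathbb Q$-divisor $E$ with $K_X+D-E$ ample. Hence there are a Kähler form $\omega_0$ and a function $\chi\le0$, smooth off $E$ and tending to $-\infty$ along $E$, such that
$$\theta+dd^c\chi=\omega_0+[E].$$
We are therefore in the setting of Section 2, and $\omega$ is the pull-back of the Kähler–Einstein metric of $(Y,D_Y)$.

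View $p$ as a point of $X$; it lies on no exceptional divisor. Let $D_j=\{z_j=0\}$, $j\in J$, be the components through $p$, so that $0<a_j\le1$. Choose the Hermitian metrics with $|s_j|=|z_j|$ near $p$. Scale them as in Lemma 3, and scale the $z_j$ to keep this identity. Fix a small ball $B=\{\|z\|<\delta\}$, with $\delta<1$, such that the identity holds near $\overline B$ and $\overline B$ meets no other $D_i$. Write $D_{lc}=\bigcup_{a_i=1}D_i$.

### Step 1. Smooth approximation

For $0<\varepsilon<e^{-2}$ put
$$r_i=|s_i|^2+\varepsilon<e^{-1},\qquad\mu_\varepsilon=\prod_ir_i^{-a_i}\,dV\le\mu^+ .$$
The Aubin–Yau theorem gives Kähler forms on $X$ with
$$\omega_\varepsilon=\theta+\varepsilon\omega_0+dd^c\varphi_\varepsilon,\qquad\omega_\varepsilon^n=e^{\varphi_\varepsilon}\mu_\varepsilon .$$
From now on, constants are independent of $\varepsilon$. Traces and $\Delta$ are taken with respect to $\omega_\varepsilon$. Put
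$$T=\operatorname{tr}\omega_0,\qquad v_\varepsilon=\varphi_\varepsilon-\chi-\ell .$$
The function $v_\varepsilon$ is smooth off $E\cup D_{lc}$ and tends to $+\infty$ along this set. It satisfies
$$v_\varepsilon\ge-C,\qquad\Delta v_\varepsilon\le n-\tfrac12T . \tag{5}$$
The first inequality follows from Lemmas 3 and 1, with $\alpha=\theta+\varepsilon\omega_0$, $u=\varphi_\varepsilon$ and $v=\chi+\psi+\log c$. The second follows from $\theta+dd^c(\chi+\ell)\ge\frac12\omega_0$.

We claim that
$$\varphi_\varepsilon\to\varphi\quad\text{in }L^1_{\rm loc}(\Omega). \tag{6}$$
By (3), $e^\varphi\mu^+$ has finite mass. So $\int e^\varphi|\mu_\varepsilon-\mu|\to0$ by dominated convergence. Lemma 1, with $u=\varphi_\varepsilon$ and $v=\varphi$, gives
$$\int_{\{\varphi_\varepsilon<\varphi\}}e^\varphi\mu\le\int_{\{\varphi_\varepsilon<\varphi\}}e^{\varphi_\varepsilon}\mu_\varepsilon .$$
Hence
$$\int(e^\varphi-e^{\varphi_\varepsilon})_+\,\mu_\varepsilon\le\int e^\varphi|\mu_\varepsilon-\mu|\to0 .$$
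By (1) we also have
$$\int(e^\varphi-e^{\varphi_\varepsilon})\,\mu_\varepsilon=\int e^\varphi\mu_\varepsilon-\int(\theta+\varepsilon\omega_0)^n\to0 .$$
Therefore $\int|e^\varphi-e^{\varphi_\varepsilon}|\,\mu_\varepsilon\to0$. On each compact subset of $\Omega$ we have $\mu_\varepsilon\ge c\,dV$ and, by (5), $\varphi_\varepsilon\ge-C$. This proves (6).

### Step 2. The Schwarz lemma for the identity map

This step is standard. It combines the Chern–Lu inequality for smooth approximations, as in [CDS], with Tsuji's barrier $\chi$ [Ts] and Păun's device for absorbing the negative coefficients [P].

The function $t\mapsto\log(e^t+\varepsilon)$ is convex with slope in $[0,1]$. So $\gamma_i:=dd^c\log r_i+C\omega_0\ge0$ for a fixed large $C$. The equation for $\omega_\varepsilon$ gives
$$\operatorname{Ric}\omega_\varepsilon\ge-\omega_\varepsilon-C\omega_0+\sum_ia_i\gamma_i . \tag{7}$$
Applying (4) to the identity map $(X,\omega_\varepsilon)\to(X,\omega_0)$, we get
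$$\Delta\log T\ge-1-CT-\sum_{a_i<0}|a_i|\operatorname{tr}\gamma_i .$$
Put $N=\sum_{a_i<0}|a_i|\log r_i\le0$. Then $\Delta(\log T+N)\ge-1-CT$. By (5), for a fixed large $A$,
$$\Delta(\log T+N-Av_\varepsilon)\ge T-1-An .$$

The function in parentheses attains its maximum off $E\cup D_{lc}$, and $T\le1+An$ at that point. Since $N\le0$ and $v_\varepsilon\ge-C$, the maximum is at most $C$. As $N$ is uniformly bounded on $B$, we conclude that
$$T\le Ce^{Av_\varepsilon}\quad\text{on }B\setminus D_{lc}. \tag{8}$$

### Step 3. The Schwarz lemma for one coordinate

Fix $j\in J$ and work on $B$. Write
$$a=a_j,\qquad r=|z_j|^2+\varepsilon,\qquad\beta=\sqrt{-1}\,dz_j\wedge d\bar z_j,\qquad\tau=\operatorname{tr}\beta .$$
The components with negative coefficients miss $\overline B$, so (7) gives
$$\operatorname{Ric}\omega_\varepsilon\ge-\omega_\varepsilon-C\omega_0+a\,dd^c\log r .$$
The form $dd^c\log r$ is a multiple of the rank one form $\beta$. Thus (4), applied to $z_j:B\to\mathbb C$, yields $\Delta\log\tau\ge-1-CT+a\,\Delta\log r$. That is,
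$$\Delta\log(r^{-a}\tau)\ge-1-CT. \tag{9}$$

Define
$$G(t)=\begin{cases}e^{(1-a)t}&\text{if }a<1,\\-2\log(-t)&\text{if }a=1,\end{cases}\qquad\rho=G(\log r),\qquad\sigma_{j,\varepsilon}=e^\rho r^{-a}\beta .$$
For $t\le-1$ we have $G'\ge G''>0$. Hence, with derivatives evaluated at $\log r$,
$$dd^c\rho=\frac{\varepsilon G'+|z_j|^2G''}{r^2}\,\beta\ge\frac{G''}{r}\,\beta\ge c\,\sigma_{j,\varepsilon}.$$
For the last inequality, if $a<1$ then $G''/r=(1-a)^2r^{-a}$ and $0\le\rho\le1$. If $a=1$, then $G''=2e^\rho$.

Put $q=\operatorname{tr}\sigma_{j,\varepsilon}=e^\rho r^{-a}\tau$. Adding $\Delta\rho\ge cq$ to (9) gives
$$\Delta\log q\ge cq-1-CT .$$

To localize, let $\eta=\delta^2-\|z\|^2$, so that $\Delta\log\eta\ge-CT/\eta^2$. The function
$$H=\log(\eta^2q)-Av_\varepsilon$$
tends to $-\infty$ along $\partial B$ and along $D_{lc}$. At its maximum point, (5) gives
$$0\ge\Delta H\ge cq-1-An-CT/\eta^2 .$$
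At that point, by (8) and (5), we have $\eta^2q\le C(1+T)\le Ce^{Av_\varepsilon}$. So $H\le C$ everywhere. On the smaller ball $B'=\{\|z\|<\delta/2\}$ this gives
$$\operatorname{tr}\sigma_{j,\varepsilon}\le Ce^{Av_\varepsilon}. \tag{10}$$

### Step 4. Conclusion

By (8) and (10), on $B'\cap\Omega$,
$$\omega_\varepsilon\ge c\,e^{-Av_\varepsilon}\Big(\omega_0+\sum_{j\in J}\sigma_{j,\varepsilon}\Big).$$
Let $\varepsilon\to0$. The form in parentheses converges locally uniformly to a form quasi-isometric to $\omega_{\rm mod}$. By (6) and (5), $\omega_\varepsilon\to\omega$ weakly and $e^{-Av_\varepsilon}\to e^{-A(\varphi-\chi-\ell)}$ in $L^1_{\rm loc}$. Using (3) and the boundedness of $\chi$ on $B$, we obtain
$$\omega\ge c\,e^{-A(\varphi-\chi-\ell)}\,\omega_{\rm mod}\ge c\,\omega_{\rm mod}\quad\text{on }B'\cap\Omega .$$
By (1) and (3), we also have
$$\omega^n=e^\varphi\mu\le Ce^\ell\mu\le C\,\omega_{\rm mod}^n .$$
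So the eigenvalues of $\omega$ with respect to $\omega_{\rm mod}$ are bounded below by a positive constant, and their product is bounded above. Hence each of them is bounded above. This proves Theorem B. ∎
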